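# A note on the genus and the orders of maximal curves over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a maximal curve over $\mathbb F_{q^2}$ of genus $g\ge q^{1+\eta}$, with $q$ large. We show that the orders of the first multiples of the Frobenius linear system determine $g$ up to a factor depending only on $\eta$. The upper bound is asymptotically sharp and extends Castelnuovo's bound. We also show, for all $q$ and all $g\ge 2$, that $(2g-2)/(q+1)$ lies within a factor $2r^2$ of a power of the characteristic, where $r$ is the Hermitian embedding dimension of $X$.

**1.** In what follows $q=p^h$, $k=\mathbb F_{q^2}$, and $X$ is a projective, geometrically irreducible, non-singular curve over $k$ of genus $g\ge 2$. We assume that $X$ is maximal. Writing $\gamma=2g-2$, this means
$$N:=\#X(k)=q\gamma+(q+1)^2. \tag{1}$$

One has $2g\le q(q-1)$, with equality only for the Hermitian curve [R-Sti]. Fuhrmann and Torres [F-T] proved that otherwise $4g\le (q-1)^2$, and Korchmáros and Torres [K-T2] found the next gap. Ma and Wang [M-W, Theorem A] recently proved that, for $q\ge125$, every maximal curve with $2g>q^{5/3}-2q+q^{2/3}$ is a Galois quotient of the Hermitian curve. The curve of Giulietti and Korchmáros [G-K] shows that this threshold is sharp.

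These results rest on the linear equivalence
$$qP+\Phi(P)\sim L:=(q+1)P_0\qquad (P\in X(\bar k),\ P_0\in X(k)), \tag{2}$$
where $\Phi$ is the Frobenius morphism over $k$ ([R-Sti, Lemma 1], [F-G-T, Corollary 1.2]). Castelnuovo's bound for $|L|$, which is the first step in [F-T], says roughly that $2g\le q^2/(\dim|L|-1)$. For smaller genera this can be wrong by a power of $q$. We show that the orders of $|L|$ and of its multiples give the correct size of $g$, almost down to $g=q$.

Let $E_n$ be the set of orders of $|nL|$, in the sense of [S-V, §1], that are smaller than $q$. Put $e_n=\max E_n$.

**Theorem.**

(i) *Let $0<\eta\le1$. There is a number $q_0(\eta)$ with the following property. If $q\ge q_0(\eta)$, $g\ge q^{1+\eta}$ and*
$$\lambda:=\max\{e_n/n:\ 1\le n\le q^{\eta/2}\},$$
*then*
$$\frac{\eta}{5}\cdot\frac{q(q+1)}{\lambda}\ \le\ 2g-2\ \le\ (1+\eta)\,\frac{q(q+1)}{\lambda}.$$

(ii) *Let $q$ and $g\ge2$ be arbitrary. Let $r$ be the dimension of a subsystem of $|L|$ containing all the divisors $qP+\Phi(P)$. Then there is an integer $j$, with $1\le j\le h$, such that*
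$$\frac{p^j}{2r^2}\ \le\ \frac{2g-2}{q+1}\ \le\ \frac{2p}{2p-1}\,p^j .$$

Since $\lambda\ge e_1\ge\dim|L|-1$, part (i) contains the asymptotic form of Castelnuovo's bound.

In (ii) one may take for $r$ the dimension of $|L|$, or that of the embedding of $X$ in a Hermitian variety [K-T1]. So for $p\ge 3r^2$ the possible genera lie in $h$ disjoint intervals, with a gap between any two consecutive ones.

The proof uses the ramification and Frobenius divisors of Stöhr and Voloch [S-V]. They were applied to $|L|$ in [F-T], [F-G-T] and [K-T2]. We apply them to the restriction of $|nL|$ to $qP+\Phi(P)$, one order at a time, and then compare different values of $n$ by multiplying sections.

The Theorem falls short of a classification. It does not identify the curves below the threshold of [M-W], and it does not decide which $j$ occur for a given $r$.

**2.** We work over $\bar k$. Put
$$d:=\frac{q(q+1)}{\gamma},\qquad V_n:=\mathcal L(nL),\qquad \ell_n:=\dim V_n .$$
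By (2), for each $P$ there is $s_P\in V_1$ with $\operatorname{div}(s_P)=qP+\Phi(P)-L$.

In this section $n\ge 1$ satisfies
$$(n-1)(q+1)<g. \tag{3}$$
In particular $n\le q+1$. For $n=1$ we also allow $V_1$ to be replaced by any subspace containing all the $s_P$. Then $E_1$ refers to that subspace.

**Claim 1.** *Let $P$ be a general point. If $f\in V_n$ and $v_P(f)\ge q$, then $f\in s_PV_{n-1}$. Consequently $\#E_n=\ell_n-\ell_{n-1}$.*

**Proof.** By (3) there is a differential $\omega\ne0$ with $\operatorname{div}(\omega)\ge(n-1)L$. For general $P$, the points $P_0$, $P$, $\Phi(P)$ are distinct, and $\omega$ does not vanish at $\Phi(P)$.

The differential $f\omega/s_P$ has at most a simple pole at $\Phi(P)$ and no other pole. By the residue theorem it is regular. Hence $f$ vanishes at $\Phi(P)$, and $f/s_P\in V_{n-1}$. $\square$

**Claim 2.** *There is an order $\iota=\iota_n\in E_n$ such that, with $c_n:=\#\{\epsilon\in E_n:\epsilon\le\iota\}$,*
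$$\ell_{n-1}\,d+\sum_{\epsilon\in E_n,\ \epsilon>\iota}(q-\epsilon)\ \le\ \sum_{\epsilon\in E_n,\ \epsilon\le\iota}\epsilon\ +\ c_n\,\frac{nd}{q}, \tag{4}$$
$$\iota\Bigl(1-\frac{\iota}{2q}\Bigr)\ \le\ nd. \tag{5}$$

**Proof.** Write $(P,Q)$ for a point of $X\times X$. Let $\Delta$ be the diagonal and let $\Gamma$ be the curve $Q=\Phi(P)$. By (2) and the seesaw theorem,
$$\mathcal O(q\Delta+\Gamma)\cong \mathrm{pr}_1^*M\otimes \mathrm{pr}_2^*\mathcal O(L)$$
for a line bundle $M$ on $X$. Restriction to $X\times\{Q\}$ gives $\deg M=q+q^2$.

Multiplication by the equation of $q\Delta+\Gamma$ defines a map
$$V_{n-1}\otimes M^{-1}\longrightarrow V_n\otimes\mathcal O_X .$$
Its fibre at $P$ is multiplication by $s_P$, up to a non-zero scalar. So its image is a subbundle.

We regard local sections of $V_n\otimes\mathcal O_X$ as functions $F(P,Q)$. For $0\le\epsilon\le q$, let $\mathcal F_\epsilon$ be the subsheaf of those that vanish to order at least $\epsilon$ along $\Delta$. It is the kernel of a map to a bundle of principal parts, and hence a subbundle.

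By Claim 1, the subbundles $\mathcal F_q$ and $V_{n-1}\otimes M^{-1}$ agree at a general point, so they are equal. For $\epsilon<q$, the quotient $\mathcal G_\epsilon:=\mathcal F_\epsilon/\mathcal F_{\epsilon+1}$ is a line bundle if $\epsilon\in E_n$, and is zero otherwise. Therefore
$$\sum_{\epsilon\in E_n}\deg\mathcal G_\epsilon=\ell_{n-1}\,q(q+1). \tag{6}$$
Taking the leading coefficient along $\Delta$ embeds $\mathcal G_\epsilon$ in $\omega_X^{\epsilon}\otimes\mathcal O(nL)$. Thus
$$\deg\mathcal G_\epsilon\le\epsilon\gamma+n(q+1). \tag{7}$$

Restriction to $\Gamma$ is a non-zero map $\varphi:V_n\otimes\mathcal O_X\to\Phi^*\mathcal O(nL)$, and it kills $\mathcal F_q$. Let $\iota$ be the largest integer with $\varphi(\mathcal F_\iota)\ne0$. Then $\iota\in E_n$.

Let $R\in X(k)$ and let $t\in k(X)$ be a local parameter at $R$. Near $(R,R)$, write $t$ and $t'$ for its pull-backs to the two factors. The curves $\Delta$ and $\Gamma$ have local equations $t'=t$ and $t'=t^{q^2}$. After trivializing $\mathcal O(nL)$ at $R$, a local section of $\mathcal F_\epsilon$ has the form
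$$F=(t'-t)^\epsilon F_1,$$
with $F_1$ regular at $(R,R)$.

If $\epsilon>\iota$, then $F_1$ vanishes on $\Gamma$, and in particular at $(R,R)$. So the embedding used in (7) vanishes at all $N$ rational points. By (1) and $n\le q+1$,
$$\deg\mathcal G_\epsilon\le\epsilon\gamma+n(q+1)-N\le-(q-\epsilon)\gamma\qquad(\epsilon\in E_n,\ \epsilon>\iota). \tag{8}$$
We insert (7) for $\epsilon\le\iota$ and (8) for $\epsilon>\iota$ in (6). Dividing by $\gamma$ gives (4).

If $\epsilon=\iota$, then $F|_\Gamma$ is divisible by $(t^{q^2}-t)^\iota$. So the non-zero map $\mathcal G_\iota\to\Phi^*\mathcal O(nL)$ induced by $\varphi$ vanishes to order at least $\iota$ at each rational point. Hence
$$\deg\mathcal G_\iota\le nq^2(q+1)-\iota N.$$
We use this in (6), together with (7) for $\epsilon<\iota$, and discard the negative terms (8). This gives
$$0\le \tfrac12\iota^2\gamma+\iota n(q+1)+nq^2(q+1)-\iota N\le\tfrac12\iota^2\gamma+nq^2(q+1)-\iota q\gamma .$$
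Dividing by $q\gamma$ gives (5). $\square$

We shall also use the $p$-adic criterion [S-V, Corollary 1.9]: if $\epsilon$ is an order of a linear system and $\binom{\epsilon}{\mu}\not\equiv0\pmod p$, then $\mu$ is an order of that system.

**3. Proof of the Theorem.** We begin with (ii). Apply §2 with $n=1$ to the given subsystem. By Claim 1, $c_1\le\#E_1=r$.

If $\iota=0$, then (4) gives $d\le d/q$, which is impossible. So there is a power $\sigma$ of $p$ with $\sigma\le\iota<p\sigma$. Since $\iota<q$, we can write $q/\sigma=p^j$ with $1\le j\le h$.

The function $x\mapsto x(1-x/(2q))$ increases on $[0,q]$. Hence (5) gives
$$\sigma\Bigl(1-\frac1{2p}\Bigr)\le d,$$
which is the upper bound in (ii).

Let $u=\lfloor\iota/\sigma\rfloor$. By the $p$-adic criterion, $0,\sigma,\dots,u\sigma$ belong to $E_1$. Thus $u+1\le r$ and $\iota<r\sigma$. Now (4) gives
$$d\le(r-1)\iota+\frac{rd}{q}.$$
If $r\le q/2$, it follows that $d\le2r^2\sigma$, which is the lower bound. If $r\ge(q+1)/2$, the lower bound holds because $q(q+1)/(2r^2)<2\le\gamma$. This proves (ii).

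For (i), set
$$b=\lceil 6/\eta\rceil,\qquad A=\lceil 3/\eta\rceil,$$
and let $q$ be large in terms of $\eta$. The hypothesis on $g$ gives $d\le q^{1-\eta}$, and (3) holds for every index $m\le b^Aq^{\eta/2}$.

For such an index, (5) and $\iota_m<q$ give $\iota_m\le2md\le2b^Aq^{1-\eta/2}$. A second use of (5) gives
$$\iota_m\le(1+\eta/4)\,md\le q/8 . \tag{9}$$
We have to show that $\eta d/5\le\lambda\le(1+\eta)d$.

*The upper bound.* Suppose that $e_n>(1+\eta)nd$ for some $n\le q^{\eta/2}$. Then there is $e\in E_n$ with
$$(1+\eta)nd<e\le q/2 .$$
Indeed, if $e_n\le q/2$ we take $e=e_n$. Otherwise the $p$-adic criterion allows us to take $e=\lfloor p/2\rfloor q/p$, which lies between $q/3$ and $q/2$.

Let $m=nb^i$ with $1\le i\le A$, and put $w=\lfloor\iota_m/e\rfloor+1$. By (9),
$$wn+\frac mb\ \le\ \frac{1+\eta/4}{1+\eta}\,m+\frac{2m}{b}\ \le\ \Bigl(1-\frac{3\eta}{8}+\frac{\eta}{3}\Bigr)m\ \le\ m .$$

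At a general point $P$ choose $f\in V_n$ with $v_P(f)=e$. The last inequality shows that $f^{w}V_{m/b}\subseteq V_m$. So for each $\epsilon\in E_{m/b}$ with $\epsilon\le\iota_{m/b}$, the number $we+\epsilon$ is an order of $|mL|$. It satisfies
$$\iota_m<we+\epsilon\le\iota_m+e+\iota_{m/b}\le 3q/4 .$$

These $c_{m/b}$ orders all contribute to the left side of (4) at the index $m$. Therefore
$$\frac q4\,c_{m/b}\le c_m\Bigl(\iota_m+\frac{md}{q}\Bigr)\le2md\,c_m,$$
and so
$$c_m\ge\frac{q^{\eta/2}}{8b^A}\,c_{m/b}.$$
We apply this for $i=1,\dots,A$. Since $c_n\ge1$, we obtain
$$c_{nb^A}\ge \frac{q^{3/2}}{(8b^A)^A}>q .$$
This is impossible, because $E_{nb^A}\subseteq\{0,\dots,q-1\}$. Hence $\lambda\le(1+\eta)d$.

*The lower bound.* Put $K=\lfloor q^{\eta/2}\rfloor$ and $a=\lfloor2/\eta\rfloor+2$. Then $a\le4/\eta$ and $(a-1)\eta/2>1$. For $n\le K$, Claim 1 and (4) give
$$\ell_{n-1}\,d\le(\ell_n-\ell_{n-1})\,n\,(\lambda+d/q).$$

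Suppose that $d\ge a(\lambda+d/q)$. Then $\ell_n\ge(1+a/n)\ell_{n-1}$ for all $n\le K$, and hence
$$\ell_K\ge\binom{K+a}{a}\ge\frac{K^a}{a!}.$$
For large $q$ this contradicts $\ell_K\le K(q+1)+1$. Thus $d<a(\lambda+d/q)$. For $q\ge5a$ we conclude that $d\le5\lambda/\eta$. $\square$

**4. Remark.** Two families show that the upper bound in (i) is asymptotically sharp.

First, let $q+1=m\delta$ with $m\ge2$, and consider the maximal curve
$$y^q+y=x^m,\qquad 2g=(q-1)(m-1).$$
Take for $P_0$ the pole of $y$. The function $y$ is separating, and $1,y,\dots,y^\delta\in V_1$. So $e_1\ge\delta$, and
$$(2g-2)\,e_1\ge(1-o(1))\,q(q+1)\qquad(m\to\infty).$$

Second, let $q=a^3$ and consider the Giulietti–Korchmáros curve [G-K],
$$y^a+y=x^{a+1},\qquad z^{a^2-a+1}=x^{a^2}-x,\qquad 2g=a^5-2a^3+a^2 .$$
Here $\dim|L|=3$, so Castelnuovo's bound gives only $2g\le(q-1)^2/2$. Again take for $P_0$ the pole of $y$. Then $1,x,y\in V_1$, and the first equation shows that $a$ is an order. For large $a$ the Theorem therefore gives $2g\le(1+o(1))\,a^5$, which is the true size. This curve also lies asymptotically at the top of an interval in (ii), since $(2g-2)/(q+1)=a^2-2$.

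Part (i) also restricts the Weierstrass semigroup at a general point $P$. Let $\mu$ be a non-gap at $P$ with $(n-1)q<\mu\le nq$ and $n\le q^{\eta/2}$, and let $f$ have pole divisor $\mu P$. Then $fs_P^{\,n}\in V_n$ has order $nq-\mu$ at $P$. Hence, under the hypotheses of (i),
$$\mu\ \ge\ n\Bigl(q-(1+\eta)\frac{q(q+1)}{2g-2}\Bigr).$$
In particular, the first positive non-gap at a general point is $q-O(q^2/g)$.

We do not know whether the factor $\eta/5$ in (i) can be replaced by $1-\eta$.
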